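\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\power}{\mathrm{P}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\dgh}{d_\mathrm{GH}}
\newcommand{\intf}{d_\mathrm{I}^\mathrm{F}}
\newcommand{\intp}{d_\mathrm{I}}
\newcommand{\dph}{d_\mathrm{PH}}
\newcommand{\dz}{d_{\mathrm{PH}_0}}
\newcommand{\dc}{d_\mathrm{C}}

\title{An Isometry Theorem for Filtered Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

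\begin{document}
\maketitle

\begin{abstract}
M\'emoli and Okutan placed their interleaving distance between filtered simplicial complexes above the bottleneck distance of barcodes and below twice the Gromov-Hausdorff distance. We show that both bounds become equalities for lengths of paths, once barcodes are taken of all mapping complexes and the Gromov-Hausdorff distance is minimized over complexes with the same core. The main step recovers an interleaving from degree zero barcodes alone. It works near every given complex, with the optimal constant $2$, and we show that no functorial barcodes can do this globally with a uniform constant.
\end{abstract}

\section{Introduction}

A filtered simplicial complex is usually studied through its persistence barcodes. Stability theorems guarantee that close inputs have close barcodes. It is harder to say what closeness of barcodes implies about the inputs, and results of that kind tell us how much a stability bound loses.

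M\'emoli and Okutan \cite{mo} defined an interleaving type distance $\intf$ between filtered simplicial complexes, with contiguity playing the role of homotopy. Their stability theorem \cite[Theorem 1.1]{mo} states that
\begin{equation}\label{stb}
\intp\big(\PH_k(X),\PH_k(Y)\big)\leq \intf(X,Y)\leq 2\,\dgh(X,Y),
\end{equation}
where $\dgh$ is the tripod distance of \cite{m17}. Their classification theorem \cite[Theorem 1.3]{mo} states that $\intf(X,Y)=0$ exactly when $X$ and $Y$ have isomorphic \emph{cores}, a filtered form of the cores of Barmak and Minian \cite{bm12}. In this case we write $X\equiv Y$. Neither inequality in \eqref{stb} can be reversed as it stands. The partial converse in \cite[Proposition 4.2]{mo} gives $\intf=2\dgh$ for two cores whose distance is small compared with the minimal codensities of \emph{both}.

In this paper we sharpen the two ends of \eqref{stb} until they meet. Let $\Hom(K,X)$ be the filtered complex of maps from a test complex $K$ to $X$ (Section \ref{distance}), a filtered version of the contiguity complex of Blumberg and Mandell \cite{bm13}. Put
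\begin{align*}
\dph(X,Y)&:=\sup_{K,\,k}\ \intp\big(\PH_k(\Hom(K,X)),\PH_k(\Hom(K,Y))\big),\\
\dc(X,Y)&:=\inf\{2\,\dgh(X',Y'): X'\equiv X,\ Y'\equiv Y\},
\end{align*}
and define $\dz\leq\dph$ by using only $k=0$.

\smallskip
\noindent
\textbf{Contributions and structure of the paper.} All complexes have a finite non-empty vertex set, and every set of vertices enters at a real time, as in Vietoris-Rips and \v{C}ech filtrations. The times $\pm\infty$ are also allowed in \cite{mo}. Replacing them by $\pm T$ with $T$ large does not change a finite value of $\intf$, and our results apply to these truncations. Let $\mathcal M$ be the set of isomorphism classes of cores.

\begin{theorem}[Isometry]\label{iso}
For all filtered simplicial complexes $X,Y$ and all $k$,
\begin{equation}\label{chain}
\intp\big(\PH_k(X),\PH_k(Y)\big)\leq\dph(X,Y)\leq\intf(X,Y)\leq\dc(X,Y)\leq2\,\dgh(X,Y).
\end{equation}
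The four distances $\dz$, $\dph$, $\intf$, $\dc$ are metrics on $\mathcal M$. They induce the same topology and give every path the same length. The metric $\dc$ is geodesic, so it is the length metric induced by each of the four.
\end{theorem}

In particular the degree zero barcodes of the complexes $\Hom(K,X)$ determine the core of $X$. The proof, in Section \ref{lengths}, rests on a converse to each half of \eqref{stb}. Let $\gamma(X)$ be the smallest difference between two distinct entry times of $X$, and let $\spr(X)$ be the largest such difference divided by $\gamma(X)$. If there is only one entry time, put $\gamma(X)=\infty$ and $\spr(X)=0$.

\begin{theorem}[From barcodes to interleavings]\label{first}
If $\dz(X,Y)<\gamma(X)/18$, then
\[\intf(X,Y)\leq2\,\dz(X,Y).\]
For arbitrary $Y$ we have $\intf(X,Y)\leq(2+27\,\spr(X))\,\dz(X,Y)$.
\end{theorem}

This is proved in Section \ref{barcodes}. The bounds do not depend on the size, the codensity or the entry times of $Y$. In Section \ref{examples} we show that the constant $2$ is optimal, that $1/18$ cannot be replaced by any number above $4$, and that linear growth in $\spr(X)$ is necessary. All three statements hold even with $\dph$ in place of $\dz$. We also show that no family of stable functorial barcodes bounds $\intf$ with a uniform constant. Thus the passage to lengths in Theorem \ref{iso} cannot be avoided.

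The second converse, proved in Section \ref{tripods}, is global.

\begin{proposition}[From interleavings to tripods]\label{second}
We have $\dc(X,Y)\leq3\,\intf(X,Y)$, and the infimum defining $\dc(X,Y)$ is attained.
\end{proposition}

The value $3$ plays no role in Theorem \ref{iso}, and we do not discuss its optimality.

The closest analogues of Theorem \ref{first} are the local equivalences of Carri\`ere and Oudot for Reeb graphs \cite{co17} and of Vipond for multiparameter modules \cite{v20}. There closeness is assumed in the stronger metric, and the length metrics are compared up to a constant factor. Dochtermann \cite{d09} characterized when a \emph{given} graph map is a $\times$-homotopy equivalence by its effect on Hom complexes. Here no map is given, and we find one by adapting the inclusion-exclusion method of Lov\'asz \cite{l67} to contiguity classes. The definition of $\dc$ follows the pattern of the homotopy interleaving distance of Blumberg and Lesnick \cite{bl17}. Lanari and Scoccola \cite{ls} rectify homotopy commutative interleavings of persistent spaces at the cost of a factor $2$. They work up to weak equivalence, which does not preserve cores, so their theorem does not give Proposition \ref{second}. We use instead the cubical resolutions of Boardman and Vogt \cite{bv73}.

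\section{Distances between filtered simplicial complexes}\label{distance}

Let $\power(V)$ be the set of non-empty subsets of $V$. A filtered simplicial complex $X$, or \emph{complex} for short, is a vertex set $V_X$ with a monotone \emph{size function} $\D_X:\power(V_X)\to\R$. Its stage at time $t$ is $X^t=\{\alpha:\D_X(\alpha)\leq t\}$. Homology has coefficients in a fixed field. A \emph{morphism} is any map of vertex sets.

\subsection{Mapping complexes and interleavings}

\begin{definition}[Mapping complex]
The vertices of $\Hom(K,X)$ are the morphisms $K\to X$. The size of a set $S$ of morphisms is
\[\|S\|:=\max_{\beta\in\power(V_K)}\big(\D_X(S\beta)-\D_K(\beta)\big),\qquad S\beta:=\textstyle\bigcup_{u\in S}u(\beta).\]
We write $[K,X]_t$ for the set of components of $\Hom(K,X)^t$, and $u\sim_tu'$ if $u,u'$ lie in one component. For $s\leq t$, let $r_X(K;s,t)$ be the cardinality of the image of $[K,X]_s\to[K,X]_t$. This is the rank function of $\PH_0(\Hom(K,X))$.
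\end{definition}

For sets of composable morphisms, $\|S'S\|\leq\|S'\|+\|S\|$. In this notation an $\epsilon$-interleaving in the sense of \cite{mo} is a pair $f:X\to Y$, $g:Y\to X$ with
\[\|f\|,\|g\|\leq\epsilon,\qquad gf\sim_{2\epsilon}\id,\qquad fg\sim_{2\epsilon}\id,\]
and $\intf$ is the infimum of such $\epsilon\geq0$. It is a pseudo-metric.

The minimal codensity of $X$ is $\delta(X)=\min_{v\neq w}\max_\alpha(\D_X(\alpha\cup\{w\})-\D_X(\alpha\cup\{v\}))$, and $X$ is \emph{simple} if $\delta(X)>0$. Equivalently, $X$ has no dominated vertex, where $v$ is \emph{dominated} by $w\neq v$ if $\D_X(\alpha\cup\{w\})=\D_X(\alpha)$ whenever $v\in\alpha$. Write $X\searrow X'$ if $X'$ is a full subcomplex reached by removing dominated vertices one at a time. We use two facts from \cite[Sections 3 and 4]{mo}.
\begin{enumerate}
\item[(F1)] If $X\searrow X'$, the inclusion is part of a $0$-interleaving. Every $X$ satisfies $X\searrow C$ for a simple $C$, its core. Two complexes are at $\intf$-distance $0$ if and only if their cores are isomorphic.
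\item[(F2)] If $h:X\to X$ is not the identity and $h\sim_t\id$, then $t\geq\delta(X)$.
\end{enumerate}

Composition turns an $\epsilon$-interleaving of $X,Y$ into one of $\Hom(K,X),\Hom(K,Y)$. So \eqref{stb} gives $\dph\leq\intf$. If $K$ is one vertex of size $0$, then $\Hom(K,X)=X$. This proves the first two inequalities of \eqref{chain}. The last two follow from \eqref{stb} and the definition of $\dc$.

\subsection{The Gromov-Hausdorff distance between cores}

Call two complexes \emph{$r$-close} if they have the same vertex set and their size functions differ by at most $r$. By definition, $2\dgh(X,Y)\leq r$ means that the pullbacks of $X$ and $Y$ along some surjections $Z\to V_X$, $Z\to V_Y$ are $r$-close. These pullbacks are equivalent to $X$ and $Y$ by \eqref{stb}. Hence $\dc(X,Y)$ is the infimum of the $r$ for which some $X'\equiv X$ and $Y'\equiv Y$ are $r$-close.

\begin{proposition}\label{triangle}
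$\dc$ satisfies the triangle inequality.
\end{proposition}
\begin{proof}
Let $X,Y$ be $r$-close, let $Y',Z$ be $r'$-close, and let $Y\equiv Y'$. Glue $Y$ and $Y'$ along their cores. Give one large size to all sets contained in neither $V_Y$ nor $V_{Y'}$, and call the result $U$. The removals taking $Y'$ to its core remain removals of dominated vertices in $U$. So $U\searrow Y$, and likewise $U\searrow Y'$.

Define $\widetilde X$ on $V_U$ by the size $\D_X(\alpha)$ if $\alpha\subseteq V_Y$, and $\D_U(\alpha)+r$ otherwise. This function is monotone, $\widetilde X$ is $r$-close to $U$, and the same removals give $\widetilde X\searrow X$. Similarly some $\widetilde Z\equiv Z$ is $r'$-close to $U$. Then $\widetilde X,\widetilde Z$ are $(r+r')$-close.
\end{proof}

\section{From barcodes to interleavings}\label{barcodes}

In this section we prove Theorem \ref{first}. Passing to the core of $X$ does not decrease $\gamma(X)$, so for the first assertion we may assume that $X$ is simple. Choose $\epsilon$ with $\dz(X,Y)<\epsilon<\gamma(X)/18$ and rescale all sizes so that $\epsilon=1$. It is enough to show $\intf(X,Y)\leq2$.

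Let $c_1<\dots<c_m$ be the values of $\D_X$, and choose $c_{m+1}>\max(c_m+18,\max\D_Y)$. We call these $m+1$ numbers \emph{levels}; they are more than $18$ apart. A complex is \emph{levelled} if all its sizes are levels.

For every $K$, the modules $\PH_0(\Hom(K,X))$ and $\PH_0(\Hom(K,Y))$ are $1$-interleaved. Therefore
\begin{equation}\label{ranks}
r_X(K;s-1,t+1)\leq r_Y(K;s,t)\leq r_X(K;s+1,t-1)\qquad(s+2\leq t).
\end{equation}
If $K$ is levelled, $\Hom(K,X)^t$ is constant for $0\leq t\leq18$, so
\begin{equation}\label{stable}
r_Y(K;s,t)=|[K,X]_0|\qquad(1\leq s,\ s+2\leq t\leq17).
\end{equation}

\subsection{Counting contiguity classes}

Let $K$ be levelled and let $p:X\to K$ satisfy $\|p\|\leq0$. For $Z\in\{X,Y\}$, $\alpha\in\power(V_X)$ and $0\leq s<8$, let $A^Z_\alpha(s)\subseteq[K,Z]_s$ consist of the classes $[u]$ such that
\[up\sim_s\psi\quad\text{for some }\psi:X\to Z\text{ with }\D_Z(\psi(\alpha))\leq\D_X(\alpha)-8+s.\]
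For $Z=X$ the last condition says $\D_X(\psi(\alpha))<\D_X(\alpha)$, and the set $A_\alpha^X:=A_\alpha^X(s)$ does not depend on $s$. Let $\pi$ denote each of the maps $[K,Y]_s\to[K,Y]_9$.

\begin{lemma}[Counting]\label{count}
The sets $[K,X]_0\setminus\bigcup_\alpha A^X_\alpha$ and $\pi[K,Y]_4\setminus\bigcup_\alpha\pi A^Y_\alpha(4)$ have the same cardinality.
\end{lemma}
\begin{proof}
By \eqref{stable}, $|[K,X]_0|=|\pi[K,Y]_4|$. By inclusion-exclusion it suffices to prove, for each non-empty $I\subseteq\power(V_X)$, that
\begin{equation}\label{inter}
\Big|\bigcap_{\alpha\in I}\pi A^Y_\alpha(4)\Big|=N_I:=\Big|\bigcap_{\alpha\in I}A^X_\alpha\Big|.
\end{equation}
We attach to $K$ one long cylinder on $X$ for each $\alpha\in I$.

A list of \emph{constraints} $(\beta,c)$ defines a size function: the size of a set is the least $c$ for which it lies in a listed $\beta$. A set $S$ of morphisms from this complex to $Z$ has $\|S\|\leq t$ exactly when $\D_Z(S\beta)\leq c+t$ for every constraint.

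Let $L$ exceed the number of morphisms from $X$ to $X$ or to $Y$. Let $V$ be the disjoint union of $V_K$ and copies $p_{\alpha,j}(V_X)$ of $V_X$, for $\alpha\in I$ and $1\leq j\leq L$. Put $p_{\alpha,0}=p$. Define $G'$ on $V$ by the constraints
\[(V,c_{m+1}),\qquad(\beta,\D_K(\beta)),\qquad\big(p_{\alpha,j-1}(\sigma)\cup p_{\alpha,j}(\sigma),\D_X(\sigma)\big),\]
where $\beta\in\power(V_K)$ and $\sigma\in\power(V_X)$. Define $G$ by adding the constraints $(p_{\alpha,L}(\alpha),\D_X(\alpha)-8)$ for $\alpha\in I$. Then $G'$ is levelled and $\D_G\leq\D_{G'}\leq\D_G+8$.

Remove the copies in $G'$ in order of decreasing $j$. At its turn, $p_{\alpha,j}(v)$ is dominated by $p_{\alpha,j-1}(v)$. What remains is $K$, since $\|p\|\leq0$. So $G'\searrow K$, and by (F1) restriction identifies $[G',Z]_t$ with $[K,Z]_t$ for all $t$.

For $0\leq s<8$, a vertex of $\Hom(G,Z)^s$ is a vertex $u$ of $\Hom(K,Z)^s$ together with, for each $\alpha\in I$, a walk of length $L$ from $up$ to a morphism $\psi$ as in the definition of $A^Z_\alpha(s)$. Thus the image of $[G,Z]_s$ in $[K,Z]_s$ is $\bigcap_IA^Z_\alpha(s)$. The complex $\Hom(G,X)^t$ is constant for $0\leq t<8$ and equals $\Hom(G',X)^0$ for $8\leq t\leq18$. Hence $r_X(G;s,t)=N_I$ whenever $0\leq s<8\leq t\leq18$.

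Now $\Hom(G,Y)^9\subseteq\Hom(G',Y)^9\subseteq\Hom(G,Y)^{17}$. Together with \eqref{ranks} this gives, for $s=4$ and $s=6$,
\[N_I\leq r_Y(G;s,17)\leq\Big|\pi\bigcap_IA^Y_\alpha(s)\Big|\leq r_Y(G;s,9)\leq N_I.\]
Finally, $r_Y(K;4,6)=r_Y(K;4,9)$ by \eqref{stable}. So classes in $[K,Y]_4$ that agree at time $9$ already agree at time $6$. As $A_\alpha^Y(4)$ maps into $A_\alpha^Y(6)$, we get
\[\pi\bigcap_IA^Y_\alpha(4)\ \subseteq\ \bigcap_I\pi A^Y_\alpha(4)\ \subseteq\ \pi\bigcap_IA^Y_\alpha(6).\]
Both outer sets have $N_I$ elements, which proves \eqref{inter}.
\end{proof}

\begin{lemma}[Retraction]\label{retract}
There are $f:X\to Y$ and $q:Y\to X$ such that $\|f\|\leq1$, $qf=\id$, and $\D_Y(\beta)\leq c+4$ implies $\D_X(q(\beta))\leq c$ for every level $c$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{count} with $K=X$ and $p=\id$. By (F2) the identity is isolated in $\Hom(X,X)^0$, so its class lies in no $A^X_\alpha$. Hence some $y\in\pi[X,Y]_4$ lies in no $\pi A^Y_\alpha(4)$. By \eqref{stable}, $\pi[X,Y]_4=\pi[X,Y]_1$, so $y$ has a representative $f$ with $\|f\|\leq1$.

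Next let $K$ have vertex set $V_Y$, with $\D_K(\beta)$ the least level $c$ such that $\D_Y(\beta)\leq c+4$. Take $p=f$, which has size at most $0$ as a morphism to $K$. The identity of $V_Y$ is a vertex of $\Hom(K,Y)^4$. Suppose that $\id\sim_9u$ with $[u]\in A^Y_\alpha(4)$. Then $f\sim_9uf\sim_4\psi$ in $\Hom(X,Y)$, where $\D_Y(\psi(\alpha))\leq\D_X(\alpha)-4$. This contradicts the choice of $y$.

So Lemma \ref{count} gives a vertex $q$ of $\Hom(K,X)^0$ whose class lies in no $A^X_\alpha$. The morphism $qf$ neither raises nor lowers any size. It is injective, since two vertices with the same image would dominate each other. Thus $qf$ is an automorphism of $X$, and we replace $q$ by $(qf)^{-1}q$.
\end{proof}

\subsection{Constructing the inverse}

\begin{proof}[Proof of Theorem \ref{first}]
Take $f,q$ from Lemma \ref{retract}. For levelled $K$, composition with $q$ maps $\Hom(K,Y)^4$ into $\Hom(K,X)^0$.

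By \eqref{ranks} for a one-vertex test complex, $\D_Y\geq c_1-1$. So we can define $K_0$ on $V_Y$ by letting $\D_{K_0}(\beta)$ be the largest level not exceeding $\D_Y(\beta)+1$. Fix $0<\theta\leq1$, and define $K_j$ on $V_Y$ by
\[\D_{K_j}=\max\big(\D_Y-(j-1)\theta,\ \D_{K_0}+1+\theta\big)\qquad(j\geq1).\]
For $-1-\theta\leq t\leq1$, the largest level not exceeding $\D_{K_j}(\beta)+t$ is $\D_{K_0}(\beta)$. So $\Hom(K_j,X)^t$ is constant on this interval.

Write $M=\PH_0(\Hom(K_j,Y))$ and $N=\PH_0(\Hom(K_j,X))$. The map $M_0\to M_2$ factors through $N_1$, and $N_{-1-\theta}\to N_1$ is onto. By naturality of the interleaving, the image of $M_0$ in $M_2$ lies in the image of $M_{-\theta}$. Both images are spanned by components. Hence every vertex $u$ of $\Hom(K_j,Y)^0$ satisfies $u\sim_2u'$ for a vertex $u'$ of $\Hom(K_j,Y)^{-\theta}$.

We have $\Hom(K_j,Y)^{-\theta}\subseteq\Hom(K_{j+1},Y)^0$ and $\Hom(K_j,Y)^2\subseteq\Hom(K_1,Y)^2$. So we can iterate, starting from the vertex $\id$ of $\Hom(K_1,Y)^0$. For large $j$ we have $\D_{K_j}=\D_{K_0}+1+\theta$. We obtain a vertex $u$ of $\Hom(K_0,Y)^1$ with $\id\sim_2u$ in $\Hom(K_1,Y)$.

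Composition with $f$ defines a map $[K_0,X]_0\to[K_0,Y]_3$. It is injective, because composition with $q$ is a left inverse. It lands in the image of $[K_0,Y]_1$, which has $|[K_0,X]_0|$ elements by \eqref{stable}. So it is onto that image, and $u\sim_3fg$ in $\Hom(K_0,Y)$ for some vertex $g$ of $\Hom(K_0,X)^0$. Since $\Hom(K_0,Y)^3\subseteq\Hom(K_1,Y)^2$,
\begin{equation}\label{fg}
\id\sim_2fg\quad\text{in }\Hom(K_1,Y).
\end{equation}
As $\D_{K_0}\leq\D_Y+1$, the morphism $g:Y\to X$ has $\|g\|\leq1$. As $\D_{K_1}\leq\D_Y+2+\theta$, \eqref{fg} gives $fg\sim_{4+\theta}\id$ in $\Hom(Y,Y)$.

Since $\|f\|\leq1$, we have $\D_{K_0}(f(\alpha))\leq\D_X(\alpha)$, and so $\D_{K_1}(f(\alpha))\leq\D_X(\alpha)+2$. Thus \eqref{fg} gives $f\sim_4fgf$ in $\Hom(X,Y)$. Composing with $q$ yields $\id\sim_0gf$. So $(f,g)$ is a $(2+\theta/2)$-interleaving. Letting $\theta\to0$ proves the first assertion.

For the second, return to arbitrary $X,Y$ and put $d=\dz(X,Y)$. We may assume $d\geq\gamma(X)/18$. Let $R=\max\D_X-\min\D_X$, so $R\leq18\,\spr(X)\,d$. Let $P$ be one vertex whose size is the midpoint of the range of $\D_X$. Then $\intf(X,P)\leq R/2$ and $\gamma(P)=\infty$. The first assertion, applied to $P$, gives
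\[\intf(X,Y)\leq R/2+2\,\dz(P,Y)\leq 3R/2+2d\leq(2+27\,\spr(X))\,d.\qedhere\]
\end{proof}

\section{From interleavings to tripods}\label{tripods}

In this section we prove Proposition \ref{second}. Write $X_0=X$ and $X_1=Y$, with indices of objects taken modulo $2$.

\subsection{Coherent systems}

Let $M$ be the free product of two copies of the monoid $([0,1],\max)$. Denote their elements by $e_0(t)$ and $e_1(t)$, and put $e_i=e_i(1)$. Let $W$ be the category with objects $0,1$ and morphism sets $W(i,j)=e_jMe_i$. For $k\geq0$ put
\[[t_1,\dots,t_k]_i:=e_{i+k+1}\,e_{i+k}(t_k)\cdots e_{i+1}(t_1)\,e_i\ \in W(i,i+k+1).\]
Cutting reduced words at the letters with parameter $1$ shows that $W$ is the free category on the morphisms $[t_1,\dots,t_k]_i$ with all $t_j\in(0,1)$. On the face $t_j=1$ of the cube $[0,1]^k$,
\begin{equation}\label{face}
[t_1,\dots,t_k]_i=[t_{j+1},\dots,t_k]_{i+j}\circ[t_1,\dots,t_{j-1}]_i.
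\end{equation}
On the face $t_j=0$ two neighbouring letters merge. The result is the identity if $k=1$, and otherwise it is $[\mathbf t']_i$, where $\mathbf t'\in[0,1]^{k-2}$ depends continuously on $\mathbf t$.

Let $M_n,W_n$ be obtained by allowing only parameters in $\{0,1/n,\dots,1\}$. A \emph{step} is a set $\{j/n,(j+1)/n\}$ of two such parameters. Putting steps in place of parameters in a word gives a set of words.

\begin{definition}[Coherent system]
An \emph{$(r,N)$-system} is a functor $\Psi$ from some $W_n$ to complexes and morphisms, with $\Psi(i)=X_i$, such that
\[\|\Psi[E_1,\dots,E_k]_i\|\leq(k+1)r\]
for both $i$, all $k\leq N$ and all steps $E_1,\dots,E_k$.
\end{definition}

Let $T$ and $T_0$ be the largest and smallest sizes occurring in $X$ or $Y$.

\begin{lemma}[Rectification]\label{rect}
If $r>0$, $Nr\geq T-T_0$ and an $(r,N)$-system exists, then some $X'\equiv X$ and $Y'\equiv Y$ are $r$-close.
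\end{lemma}
\begin{proof}
Let $\widehat Z$ be the quotient of $\bigsqcup_i(M_ne_i\times V_{X_i})$ by the relations $(xw,v)=(x,\Psi(w)v)$, for $x\in M_ne_j$, $w\in W_n(i,j)$ and $v\in V_{X_i}$. The monoid $M_n$ acts on $\widehat Z$ from the left. Define $\iota_j:V_{X_j}\to\widehat Z$ and $\kappa_j:\widehat Z\to V_{X_j}$ by
\[\iota_j(v)=(e_j,v),\qquad\kappa_j(x,v)=\Psi(e_jx)v.\]
Then $\kappa_j\iota_j=\id$, and $\iota_j\kappa_j$ is the action of $e_j$.

For $k\geq0$, steps $E_1,\dots,E_k$ and $\sigma\in\power(V_{X_i})$, call the set
\[e_{i+k}(E_k)\cdots e_{i+1}(E_1)\,\iota_i(\sigma)\]
a \emph{cell} of type $i+k$ and cost $\D_{X_i}(\sigma)+kr$. Let $Z$ be the union of the cells of cost at most $T$. These cells have $k\leq N$, so $Z$ is finite. For $\alpha\in\power(Z)$, let $\D_j(\alpha)$ be the minimum of $T$ and the costs of all cells of type $j$ containing $\alpha$. Applying $e_{j+1}(\{0,1/n\})$ to a cell of type $j$ gives a cell of type $j+1$ that contains it and costs $r$ more. So $(Z,\D_0)$ and $(Z,\D_1)$ are $r$-close.

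It remains to show $(Z,\D_j)\equiv X_j$. Clearly $\|\iota_j\|\leq0$. The map $\kappa_j$ sends the displayed cell, if its type is $j$, to $\Psi[E_1,\dots,E_{k-1}]_i\sigma$, or to $\sigma$ when $k=0$. Together with $\D_{X_j}\leq T$ this gives $\|\kappa_j\|\leq0$.

For a step $E$, applying $e_j(E)$ to a cell of type $j$ gives a cell of the same type and cost. Indeed, it replaces $E_k$ by the higher of $E,E_k$, and it changes nothing if $k=0$. Define $h_t:Z\to Z$ by $h_t(z)=e_j(t)z$ if this lies in $Z$, and $h_t(z)=z$ otherwise. If $\D_j(\alpha)<T$, then $e_j(E)\alpha\subseteq Z$ and $\D_j(e_j(E)\alpha)\leq\D_j(\alpha)$. Sets of size $T$ impose no condition. Hence $\id=h_0\sim_0h_1=\iota_j\kappa_j$.
\end{proof}

\subsection{Making an interleaving coherent}

Let $Q$ be the category with objects $0,1$ generated by $\phi_i:i\to i+1$ and $h_i(s):i\to i$ for $s\in[0,1]$, subject to
\[h_i(0)=\id,\qquad h_i(1)=\phi_{i+1}\phi_i.\]
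Each $Q(i,j)$ is a CW complex with one cubical cell for each word in the letters $\phi,h$. The coordinates of the cell are the parameters of its letters $h$. Give $\phi$ weight $1$ and $h$ weight $2$, and let $Q_\ell$ be the finite subcomplex formed by the words of weight at most $\ell$. Composition maps composable pairs in $Q_\ell\times Q_{\ell'}$ continuously to $Q_{\ell+\ell'}$.

\begin{lemma}\label{conn}
The pair $(Q,Q_{3k+1})$ is $k$-connected.
\end{lemma}
\begin{proof}
For $\ell\geq2$ let $C_\ell=\{x\in[0,1]^{\ell-1}:x_jx_{j+1}=0\text{ for all }j\}$. This is the cone on $B_\ell=\{x\in C_\ell:\max_jx_j=1\}$, and $B_\ell$ is homeomorphic to the independence complex of a path with $\ell-1$ vertices. Fix a source object. Send $x\in C_\ell$ to the word obtained from $\ell$ letters $\phi$ by replacing letters $j,j+1$ with $h(1-x_j)$ whenever $x_j>0$. This shows that $Q_\ell$ arises from $Q_{\ell-1}$ by attaching, for each source, a copy of $C_\ell$ along $B_\ell$.

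The independence complex of a path with $a$ vertices is contractible if $a\equiv1\pmod3$, and is homotopy equivalent to $S^{\lceil a/3\rceil-1}$ otherwise \cite{k99}. So $(C_\ell,B_\ell)$ is $k$-connected for all $\ell\geq3k+2$.
\end{proof}

The next lemma is a weighted form of the classical fact that a homotopy equivalence can be made coherent \cite{bv73}.

\begin{lemma}\label{functor}
There is a functor $\Phi:W\to Q$, fixing objects, such that each $\Phi_{k,i}:\mathbf t\mapsto\Phi[\mathbf t]_i$ is a continuous map $[0,1]^k\to Q_{3k+1}$.
\end{lemma}
\begin{proof}
Since $W$ is free, we may choose $\Phi$ on one open cube at a time. The boundary values of $\Phi_{k,i}$ are determined by lower dimensional cubes. If those satisfy the lemma, the boundary values are continuous and lie in $Q_{3k-1}$, by \eqref{face} and the description of the other faces.

Put $\Phi_{0,0}=\phi_0$. Suppose that $\Phi_{k,0}$ and all cubes of dimension less than $k$ are chosen. We choose $\Phi_{k,1}$ and $\Phi_{k+1,0}$ together. The map $\Phi_{k+1,0}$ is already determined on all faces except $t_1=1$, where it must equal $\Phi_{k,1}\circ\phi_0$. The union of the other faces is a $k$-disk. It gives an extension $b$ of $(\Phi_{k,1}|_{\partial[0,1]^k})\circ\phi_0$ over $[0,1]^k$.

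Precomposition with $\phi_0$ is a homotopy equivalence $Q(1,j)\to Q(0,j)$, with homotopy inverse given by $\phi_1$. Hence $\Phi_{k,1}$ extends over its cube in such a way that $\Phi_{k,1}\circ\phi_0\simeq b$ relative to the boundary. By Lemma \ref{conn} we can deform this extension into $Q_{3k+1}$, again relative to the boundary. The boundary map of $\Phi_{k+1,0}$ is now defined and null-homotopic. Extend it, and use Lemma \ref{conn} to deform the extension into $Q_{3k+4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
\textbf{The inequality:} Let $(f,g)$ be an $\epsilon$-interleaving with $\epsilon>0$. Choose walks $h_{i,0},\dots,h_{i,L}$ in $\Hom(X_i,X_i)^{2\epsilon}$ from the identity to $gf$ for $i=0$, and to $fg$ for $i=1$. Define a functor $\rho$ on $Q$ by
\[\rho(\phi_0)=f,\qquad\rho(\phi_1)=g,\qquad\rho(h_i(s))=h_{i,\lfloor Ls+1/2\rfloor}.\]

We claim that each $x\in Q_\ell$ has a neighbourhood $U$ in $Q_\ell$ with $\|\rho(U)\|\leq\ell\epsilon$. In a word representing $x$, replace $\phi_0,\phi_1,h_i(s)$ by the sets $\{f\}$, $\{g\}$, $\{h_{i,j}:|j-Ls|\leq1/2\}$, and let $S$ be the composite set. The third set is $\{\id\}$ at $s=0$ and $\{\rho(\phi_{i+1}\phi_i)\}$ at $s=1$. So $S$ does not depend on the word, and $\|S\|\leq\ell\epsilon$. In each closed cube of $Q_\ell$, the preimage of $x$ has an open neighbourhood on which $\rho$ takes values in $S$. The complements of these finitely many neighbourhoods have compact image missing $x$. The claim follows.

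Fix $N$. By Lemma \ref{functor} and the Lebesgue number lemma, for large $n$ we have
\[\|\rho\Phi[E_1,\dots,E_k]_i\|\leq(3k+1)\epsilon\qquad(k\leq N).\]
So $\rho\Phi$ restricts to a $(3\epsilon,N)$-system. Lemma \ref{rect} gives $\dc(X,Y)\leq3\epsilon$.

\smallskip
\noindent\textbf{Attainment:} We may assume that $X,Y$ are simple and that $r_0=\dc(X,Y)>0$. Fix $N$ with $Nr_0\geq T-T_0$. For $r>r_0$, take $r$-close complexes $X_0',X_1'$ on a set $Z$ with $X_i'\searrow X_i$.

Each removal in $X_i'\searrow X_i$ defines a map $Z\to Z$ that sends the removed vertex to a dominating one and fixes the rest. With $n=|Z|$, let $e_i(j/n)$ act as the composite of the first $j$ of these maps, or of all of them if there are fewer than $j$. This defines an action of $M_n$ on $Z$. For a step $E$, the set $e_i(E)$ does not increase sizes in $X_i'$. Restricting the action to $V_X$ and $V_Y$ gives an $(r,N)$-system, because $[E_1,\dots,E_k]_i$ changes size function $k+1$ times.

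There are only finitely many sets of morphisms among $X$ and $Y$. So for $r$ close enough to $r_0$ this is an $(r_0,N)$-system, and Lemma \ref{rect} applies with $r_0$.
\end{proof}

\section{Lengths of paths}\label{lengths}

In this section we finish the proof of Theorem \ref{iso}. We first find countably many pieces of $\mathcal M$ on which the distances agree exactly.

\begin{lemma}\label{pieces}
$\mathcal M$ is a countable union of $\dc$-compact sets, on each of which $\dz=\dc$.
\end{lemma}
\begin{proof}
Let $X$ be simple, with sizes $c_1<\dots<c_m$. For an increasing $x\in\R^m$, let $X(x)$ be obtained by replacing each $c_j$ by $x_j$. It is again simple. Put $\gamma=\min(\gamma(X),1)$ and $B=\{x:\|x-c\|_\infty\leq\gamma/20\}$. We claim that for $x,y\in B$,
\begin{equation}\label{cube}
\|x-y\|_\infty\leq\dz(X(x),X(y))\leq\dc(X(x),X(y))\leq\|x-y\|_\infty.
\end{equation}
Only the first inequality needs proof. By symmetry assume $\eta:=\|x-y\|_\infty=y_i-x_i>0$. Obtain $K$ from $X$ by replacing $c_i$ with $x_i$ and every other $c_j$ with $c_j+\gamma/2$.

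Let $H^+=\Hom(X,X)^0$. Let $H^-\subseteq H^+$ be the subcomplex on which all sets of size $c_i$ are sent to sets of smaller size. For $0\leq t\leq\gamma/5$, the complex $\Hom(K,X(x))^t$ equals $H^+$, while $\Hom(K,X(y))^t$ equals $H^-$ if $t<\eta$ and $H^+$ otherwise. An $\epsilon$-interleaving of the degree zero modules with $\epsilon<\eta$ would give
\[|\pi_0H^+|=r_{X(x)}(K;0,\eta+\epsilon)\leq r_{X(y)}(K;\epsilon,\eta).\]
Then $\pi_0H^-\to\pi_0H^+$ would be onto. But by (F2) the identity is an isolated vertex of $H^+$, and it is not in $H^-$. This proves \eqref{cube}.

There are countably many ways to order, with ties, the subsets of a finite set. For each of them, the open set of increasing vectors $x$ is covered by the interiors of countably many cubes $B$. The images of these cubes are the required sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
We proved \eqref{chain} in Section \ref{distance}. Let $d$ be any of the four distances; $\dc$ is a pseudo-metric by Proposition \ref{triangle}. By Theorem \ref{first} and Proposition \ref{second},
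\[\dz(X,Y)\leq d(X,Y)\leq\dc(X,Y)\leq6\,\dz(X,Y)\]
whenever $\dz(X,Y)<\gamma(X)/18$. By (F1), all four are therefore metrics on $\mathcal M$, and they have the same topology.

Lemma \ref{pieces} gives a countable Borel partition of $\mathcal M$ with $d=\dc$ on each part. The Hausdorff measure of a set depends only on the metric restricted to that set. So the one-dimensional Hausdorff measures $\mathcal H_d$ and $\mathcal H_{\dc}$ agree on all Borel sets. In any metric space, this measure of the image of a path lies between the distance of its endpoints and its length \cite[Section 2.6]{bbi}. So for a path $\omega$ and $a<b$,
\[\dc(\omega(a),\omega(b))\leq\mathcal H_{\dc}(\omega[a,b])=\mathcal H_d(\omega[a,b])\leq\mathrm{length}_d(\omega|_{[a,b]}).\]
Summing over partitions of the parameter interval gives $\mathrm{length}_{\dc}(\omega)\leq\mathrm{length}_d(\omega)$. The reverse inequality holds because $d\leq\dc$.

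Finally, Proposition \ref{second} provides $X'\equiv X$ and $Y'\equiv Y$ that are $\dc(X,Y)$-close. As in \cite{m17}, linear interpolation of their size functions gives a path from $X$ to $Y$ of length at most $\dc(X,Y)$. This path is a geodesic.
\end{proof}

\section{Examples where $\dph<\intf$}\label{examples}

\begin{example}[The constant $2$ is optimal]
Fix $\Lambda\geq20$. Let $X$ have two vertices $v,w$ of size $0$, joined at time $\Lambda$, so that $\gamma(X)=\Lambda$. Let $Y$ have vertices $v_1,v_2,w$ and the following sizes:
\[
\begin{array}{c|ccccccc}
\alpha&v_1&w&v_2&v_1v_2&v_2w&v_1w&v_1v_2w\\\hline
\D_Y(\alpha)&-1&0&1&3&\Lambda-1&\Lambda+1&\Lambda+3
\end{array}
\]
Then $\delta(Y)=4$. No composite $Y\to X\to Y$ is the identity, so (F2) gives $\intf(X,Y)\geq2$. We show that $\dph(X,Y)\leq1$.

Let $p:Y\to X$ send $v_1,v_2$ to $v$, and let $s:X\to Y$ send $v$ to $v_1$, both fixing $w$. Then $\|p\|=\|s\|=1$ and $ps=\id$. Fix $K$ and $t$. Call a set $\beta$, or a vertex, \emph{low} if $\tau:=\D_K(\beta)+t<\Lambda-1$. Each component of $\Hom(K,X)^{t+1}$ is a simplex, and its morphisms agree on low vertices. Let $H$ be the preimage of one component in $\Hom(K,Y)^t$. For a vertex $u$ of $H$, let $\bar u$ equal $u$ on low vertices and $v_2$ elsewhere.

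We claim that in $\Hom(K,Y)^{t+2}$ the map $u\mapsto\bar u$ is contiguous to the inclusion of $H$, and that all the $\bar u$ span a simplex. We check this on each $\beta$.
\begin{itemize}
\item If $\tau\geq\Lambda+1$, then $Y^{\tau+2}$ is a full simplex.
\item If $\Lambda-1\leq\tau<\Lambda+1$, then $Y^\tau$ is a cone with apex $v_2$, which gives the contiguity. If one $\bar u(\beta)$ contains $w$, then all do, and so none contains $v_1$.
\item If $\beta$ is low, then $\bar u=u$ on $\beta$. The union of all $u(\beta)$ is $\{w\}$ or lies in $\{v_1,v_2\}$. It contains $v_2$ only if $\tau\geq1$, and then $\{v_1,v_2\}\in Y^{\tau+2}$.
\end{itemize}
So $H\to\Hom(K,Y)^{t+2}$ is null-homotopic. In every degree, the kernel of the map on persistent homology induced by $p$ therefore dies within time $2$. So does the cokernel, because $ps=\id$. A morphism $M_t\to N_{t+1}$ with these two properties implies that $M,N$ are $1$-interleaved \cite{bl15}. Hence $\dph(X,Y)\leq1$. As $\Lambda$ is arbitrary, shrinking the radius in Theorem \ref{first} does not improve the constant.
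\end{example}

\begin{example}[There is no uniform global converse]
Let $n\geq6$ be even. Put $w_i=i$ for odd $i$ and $w_i=2i$ for even $i$. For $l\leq n$, let $P_l$ have vertices $0,\dots,l$ of size $0$, edges $\{i-1,i\}$ of size $w_i$, and all other sets of size $3n$.

Let $F$ be any functor from complexes and morphisms of size at most $0$ to persistence modules with finite barcodes, such that $\intp(FX,FY)\leq\intf(X,Y)$. The functors $\PH_k(\Hom(K,-))$ are examples. We show that
\begin{equation}\label{nogo}
\intp(FP_n,FP_{n-1})\leq4\qquad\text{and}\qquad\intf(P_n,P_{n-1})\geq n/5-1.
\end{equation}

The maps $i\mapsto\max(i-2,0)$ and $i\mapsto i+2$ form a $4$-interleaving of $P_n$ and $P_{n-2}$. One composite is the identity. The other is joined to the identity through the maps $i\mapsto\max(i,j)$, $j=0,1,2$. Also $i\mapsto\min(i,l)$ retracts $P_{l+1}$ onto $P_l$ without increasing sizes. So $FP_l$ is a summand of $FP_{l+1}$, and the barcodes are nested: $B_{n-2}\subseteq B_{n-1}\subseteq B_n$.

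Let $\eta>4$. By the isometry theorem for barcodes \cite{bl15}, all bars of $B_n$ longer than $2\eta$ can be matched into $B_{n-2}\subseteq B_{n-1}$, moving endpoints by at most $\eta$. The inclusion matches all bars of $B_{n-1}$ into $B_n$. Follow the alternating paths and cycles of these two matchings, as in the Schr\"oder-Bernstein theorem. This yields one matching, contained in their union, that covers both sets of bars. The first half of \eqref{nogo} follows.

Now suppose that $f:P_n\to P_{n-1}$ and $g:P_{n-1}\to P_n$ form an $\epsilon$-interleaving with $5\epsilon<n-5$. Every pair containing $i$ has size at least $i$. So each morphism in a walk from the identity to $gf$ or $fg$ fixes all vertices $i>2\epsilon$. In particular $g(\{n-2,n-1\})$ is a pair whose size is within $\epsilon$ of $n-1$. It is therefore an edge $\{j-1,j\}$ with $j<n$ and $2j\geq n-1-\epsilon$, whence $j-2>2\epsilon$.

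The vertex $u=g(n-1)$ thus has two neighbours $u\pm1$ in $P_n$, and $gf$ fixes all three vertices. So $f$ maps the two edges at $u$ to distinct pairs that contain $n-1$ and have size at most $2n+\epsilon<3n$. There is only one such pair in $P_{n-1}$. This contradiction proves \eqref{nogo}.

Since $\gamma(P_n)=1$ and $\spr(P_n)=3n$, the radius and the growth rate in Theorem \ref{first} are optimal up to constant factors.
\end{example}

\end{document}
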